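\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The unlocalized Blanchfield pairing of a colored link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized Seifert matrices are known to determine the Blanchfield pairing of a colored link once the elements $t_i-1$ have been inverted. We compute the pairing over the Laurent polynomial ring itself, for any number of colors and with no hypothesis on the Alexander polynomial. More generally, we compute it from an arbitrary C-complex, for every coefficient system which factors through the right-angled Artin group of the C-complex. As an application, we express the Blanchfield class of Cimasoni, Conway and Simian in terms of generalized Seifert matrices for any number of components.
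\end{abstract}

\maketitle

\section{Introduction}

The Blanchfield pairing \cite{Bl} of a knot can be read off from a Seifert matrix \cite{Ke,Le,FP}, and it is natural to ask for a similar description for links. Let $L=L_1\cup\dots\cup L_\mu$ be a \emph{$\mu$-colored link}, that is, an oriented link in $S^3$ divided into $\mu$ non-empty sublinks, and let $X_L$ be its exterior. Set $\Lambda=\Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$ and let $Q$ be the quotient field of $\Lambda$. The torsion submodule of the Alexander module carries the Blanchfield pairing
\[ \Bl(L)\colon TH_1(X_L;\Lambda)\times TH_1(X_L;\Lambda)\to Q/\Lambda .\]
The role of a Seifert surface is played by a \emph{C-complex} \cite{Coo,Ci,CF}, a union $S=S_1\cup\dots\cup S_\mu$ of Seifert surfaces for the $L_i$ which meet only in clasps. It is \emph{totally connected} if the $S_i$ are connected and any two of them meet. Every colored link has such a C-complex. A basis of $H_1(S)\cong\Z^n$ gives generalized Seifert matrices $A^\eps$, indexed by $\eps\in\{\pm1\}^\mu$, and a hermitian matrix
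\[ H=\sum_\eps\prod_{i=1}^\mu(1-t_i^{\eps_i})\,A^\eps .\]
Let $\Lambda_S$ be the ring obtained from $\Lambda$ by inverting all the $t_i-1$. We use row vectors and write $*$ for the conjugate transpose. The following theorem was proved by Conway, Friedl and Toffoli \cite[Theorem 1.2]{CFT} for torsion Alexander modules and totally connected C-complexes, and by Conway \cite[Theorem 1.1]{Con} in general.

\begin{theorem}\label{thm:old}
The Blanchfield pairing of $L$ with coefficients in $\Lambda_S$ is isometric to the pairing on the torsion submodule of $\Lambda_S^n/\Lambda_S^nH$ given by $(vH,wH)\mapsto -vHw^*\in Q/\Lambda_S$, where $v,w\in Q^n$.
\end{theorem}

The aim of this paper is to remove the localization. Conway and Orson \cite[Remark 1.8]{COr} point out that no such result is known over $\Lambda$. One cannot simply replace $\Lambda_S$ by $\Lambda$: for a link with $\mu\ge4$ components and non-zero Alexander polynomial, $H_1(X_L;\Lambda)$ has no square presentation matrix \cite{CS}. We make two changes. First, we replace $H$ by a matrix with poles,
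\begin{equation}\label{eq:h}
h=\sum_\eps\prod_{i=1}^\mu(1-t_i^{-\eps_i})^{-1}A^\eps .
\end{equation}
Thus $H=p\,\overline p\,h$, where $p=\prod_i(t_i-1)$. Second, we record which colors a cycle visits. For $I\subset\{1,\dots,\mu\}$ put $S_I=\bigcup_{i\in I}S_i$ and $p_I=\prod_{i\in I}(t_i-1)$, and consider the submodule
\[ \cL=\sum_I \Lambda\, p_I\,H_1(S_I)\ \subset\ \Lambda\otimes H_1(S)=\Lambda^n .\]
The subsets with at most three elements suffice to generate it. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $L$ be any $\mu$-colored link and let $S$ be a totally connected C-complex for $L$. Then $\cL h\subset\Lambda^n$, and there is an isomorphism
\[ H_1(X_L;\Lambda)\cong\Lambda^n/\cL h .\]
The class of $a\in\Lambda^n$ is torsion if and only if $a=vh$ for some $v\in Q^n$, and under this isomorphism
\[ \Bl(L)(vh,wh)=-v\,h\,w^*\ \in\ Q/\Lambda .\]
In particular, if $\det H\neq0$, then $\Bl(L)$ is the pairing $(a,b)\mapsto-a\,h^{-1}b^*$ on $\Lambda^n/\cL h$.
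\end{theorem}

A presentation of $H_1(X_L;\Lambda)$ from a C-complex is already due to Cimasoni and Florens \cite[Theorem 3.2]{CF}, following Cooper \cite{Coo}. The new part of the theorem is the pairing. Over $\Lambda$, formulas were available for infinite cyclic covers \cite{Ke,Le,FP} and for boundary links \cite{Hi,CO}. The closest result we know of is that of Cimasoni, Conway and Simian \cite[Theorem 1.3(6)]{CCS}. For a two-component link of linking number one, they use a C-complex to compute the unlocalized pairing of the union of $X_L$ with the exterior of the Hopf link. Their calculations rest on a $4$-manifold whose second homology is free over $\Lambda$, and they note that this freeness fails for $\mu>3$.

Localization does lose information. In Section \ref{sec:app} we give two links with the same generalized Seifert matrices, hence the same pairing over $\Lambda_S$, and with isomorphic Alexander modules over $\Lambda$, which Theorem \ref{thm:main} tells apart.

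We deduce Theorem \ref{thm:main} from a more general result, in which the C-complex is arbitrary and the coefficients need not commute. A C-complex determines a homomorphism from $\pi_1(X_L)$ to the right-angled Artin group
\[ G=\langle t_1,\dots,t_\mu\mid t_it_j=t_jt_i\text{ whenever }S_i\cap S_j\ne\emptyset\rangle .\]
We add to $S$ a disk which clasps each surface once. From the generalized Seifert matrices of the enlarged C-complex we write down a square matrix $P$ and a diagonal matrix $J$ over $\Z[G]$, see \eqref{eq:PJ}. Theorem \ref{thm:general} is the precise form of the next statement.

\begin{theorem}\label{thm:general-intro}
Let $R\subset Q$ be any rings with involution and let $\Z[G]\to R$ be a homomorphism of rings with involution. Then $H_1(X_L;R)$ and $H_1(X_L,\partial X_L;R)$ are explicit submodules of the cokernels of $P$ and $P^*$, the natural map between them is given by $J^*$, and the Blanchfield pairing is $(uP,\eta)\mapsto uJ\eta^*\in Q/R$, where $u$ has entries in $Q$.
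\end{theorem}

This covers all abelian coefficient systems which respect the coloring. At the other extreme, if the surfaces are disjoint, then $G$ is free and we are in the setting of the Blanchfield--Duval form of a boundary link \cite{CO,Sh}. We also show that Theorem \ref{thm:main} holds in the same form over $\Z[G]$, see Theorem \ref{thm:raag}.

The proof is three-dimensional, in the spirit of the arguments of Kearton and Levine for knots. The chains $\Phi_e$ which it uses are modeled on the description of the abelian cover in \cite{Coo,CF} and on the surfaces of \cite[Section 4.1]{CFT}. The extra disk resembles the $d$-base of Habegger and Lin \cite{HL}. Its purpose here is to make the matrix of Poincar\'e duality diagonal.

Finally, we give an application to concordance. Let $M=X_L\cup_\partial -X_{L'}$ be obtained by gluing the exteriors of two $\mu$-colored links along their boundaries, and let $\varphi\colon H_1(M)\to\Z^\mu$ extend the two homomorphisms given by the colorings. The Blanchfield pairing of $(M,\varphi)$ over $\Lambda$, divided by its radical, has a class $\Bl(L,L',\varphi)$ in the Witt group of non-degenerate $Q/\Lambda$-valued linking forms. For $\mu$-component links and the standard gluing this is the \emph{Blanchfield class} of \cite{CCS}. By \cite[Theorem 1.3]{CCS}, it vanishes for some $\varphi$ if $L$ and $L'$ are concordant, and it is independent of $\varphi$ if $\mu\le2$. Let $b_h$ denote the pairing $(vh,wh)\mapsto-vhw^*\in Q/\Lambda$ on $\Lambda^n\cap Q^nh$, divided by its radical. It depends only on the matrices $A^\eps$.

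\begin{theorem}\label{thm:witt}
Let $h$ and $h'$ arise from totally connected C-complexes for $L$ and $L'$. For every $\mu$ and every $\varphi$, we have $\Bl(L,L',\varphi)=[b_h]-[b_{h'}]$. In particular, the Blanchfield class never depends on $\varphi$, and $[b_h]$ is a concordance invariant of $\mu$-component links.
\end{theorem}

Here is the plan of the paper. Section \ref{sec:prelim} fixes our models for C-complexes and for the Blanchfield pairing. Section \ref{sec:based} introduces the extra disk and the matrices $P$ and $J$. Theorem \ref{thm:general-intro} is proved in Section \ref{sec:complex}, and Theorem \ref{thm:main} in Section \ref{sec:proof}. Section \ref{sec:app} contains the examples and the proof of Theorem \ref{thm:witt}.

\subsection*{Notation and conventions.}
Modules are left modules, and matrices act on row vectors from the right. Group rings carry the involution $\overline g=g^{-1}$. The intersection number of a $2$-chain $w$ with a $1$-cycle $y$ in $S^3$ is normalized by $w\cdot y=\lk(\partial w,y)$, and a curve crossing an oriented surface in the positive normal direction contributes $+1$. We use singular chains and regard a concatenation of paths as the sum of its pieces.

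\section{Topological preliminaries}\label{sec:prelim}

In Subsection \ref{sub:C} we put coordinates on a C-complex, in Subsection \ref{sub:cover} we describe its covering space, and in Subsection \ref{sub:Bl} we define the Blanchfield pairing.

\subsection{C-complexes and generalized Seifert matrices}\label{sub:C}
A C-complex for $L$ is a union $S=S_1\cup\dots\cup S_\mu$, where $S_i$ is a Seifert surface for $L_i$ without closed components, two surfaces meet only in clasps, and no three have a common point. A \emph{clasp} between $S_i$ and $S_j$, with $i<j$, is an arc with a neighborhood $[-2,2]^3$, its \emph{box}, in which
\begin{equation}\label{eq:box}
S_i=\{x=0,\ z\le1\},\qquad S_j=\{y=0,\ z\ge-1\}.
\end{equation}
In the box we have $L_i=\{x=0,z=1\}$ and $L_j=\{y=0,z=-1\}$, and the clasp is the part $|z|\le1$ of the $z$-axis. We arrange that $x$ and $y$ increase in the positive normal directions, that the boxes are disjoint, and that no box meets a third surface.

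From now on \emph{each $S_i$ is connected}. This costs nothing in Theorem \ref{thm:general-intro}: one may give each component of each surface its own color, and identify the corresponding variables in $R$. Up to homotopy, $S$ is the disjoint union of the $S_i$ together with one connecting arc per clasp. So it has the homotopy type of a graph, and $Y=S^3\sm S$ is connected by Alexander duality.

Let $S_i^b$ be the closure of the part of $S_i$ outside the boxes. It is obtained by cutting notches into the boundary of $S_i$, so it is a deformation retract of $S_i$. Outside the boxes, choose disjoint bicollars $S_i^b\times[-1,1]$ whose parameters agree with $x$ or $y$ on the boundaries of the boxes. We call a path \emph{admissible} if it is a concatenation of paths in the $S_i^b\sm L$ and of $z$-axes of boxes. Every class in $H_1(S)$ is a sum of admissible loops.

For $\eps\in\{\pm1\}^\mu$, the \emph{push-off} $\alpha^\eps\subset Y$ of an admissible path $\alpha$ is defined piece by piece. A piece in $S_i^b$ is moved to $S_i^b\times\{\eps_i\}$, and the axis of the box \eqref{eq:box} is replaced by the segment from $(\eps_i,0,-2)$ to $(0,\eps_j,2)$. Note that $\alpha^\eps$ depends only on the signs of the colors which $\alpha$ visits. The generalized Seifert matrix $A^\eps$ is the matrix of the form $(\alpha,\beta)\mapsto\lk(\alpha^\eps,\beta)$ on $H_1(S)$. It satisfies $A^{-\eps}=(A^\eps)^T$, see \cite[Section 2]{CF}.

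\subsection{The cover defined by a C-complex}\label{sub:cover}
We identify $X=S^3\sm L$ with the interior of $X_L$. A generic loop in $X$ spells a word, with a letter $t_i^{\pm1}$ for each positive or negative crossing of $S_i$. A generic homotopy changes this word by cancellations and, when it passes through a clasp of $S_i\cap S_j$, by commuting $t_i^{\pm1}$ with $t_j^{\pm1}$. We obtain a homomorphism $\pi_1(X)\to G$. Its composition with $G\to\Z^\mu$ is $\gamma\mapsto\prod_it_i^{\lk(\gamma,L_i)}$, the homomorphism which defines the Alexander module.

Let $\wt X$ be the corresponding $G$-cover. It is trivial over $Y$, and we fix a sheet $Y_0$ over $Y$. A path which starts in $gY_0$ and crosses $S_i$ once positively ends in $gt_iY_0$. \emph{Chains in $Y$ are always lifted to $Y_0$, and paths starting in $Y$ are lifted so as to start in $Y_0$.} The lifts keep their names.

We call $I\subset\{1,\dots,\mu\}$ a \emph{clique} if $S_i\cap S_j\neq\emptyset$ for all $i,j\in I$. For a clique $I$ and $\eps\in\{\pm1\}^I$, set $c_\eps=\prod_{i\in I}\eps_i\,t_i^{(1+\eps_i)/2}\in\Z[G]$. Then
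\begin{equation}\label{eq:sum}
\sum_{\eps\in\{\pm1\}^I}c_\eps=\prod_{i\in I}(t_i-1)=p_I .
\end{equation}

\subsection{The Blanchfield pairing}\label{sub:Bl}
Let $R\subset Q$ be rings with involution and let $\Z[G]\to R$ preserve the involutions. For a compact oriented $3$-manifold $M$ with a $G$-cover $\wt M$, put $C_*(M;R)=R\otimes_{\Z[G]}C_*(\wt M)$. Let $H^*(M;R)$ be the cohomology of $\Hom_R(C_*(M;R),R)$, with module structure $(r\beta)(u)=\beta(u)\overline r$. The equivariant intersection number of a $2$-chain and a $1$-chain is given by
\[ \langle q\otimes\sigma,r\otimes\tau\rangle=\sum_{g\in G}(\sigma\cdot g\tau)\,q\,g\,\overline r .\]
We normalize the sign of the Poincar\'e duality isomorphism $H_1(M,\partial M;R)\cong H^2(M;R)$ by its usual geometric description. If a cycle $\eta$ is carried by a compact $1$-complex $Z$ in the interior of $M$, then its dual is represented by a cocycle whose value is $\langle u,\eta\rangle$ on every $2$-chain $u$ with boundary in $M\sm Z$.

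Set $TH_1(M;R)=\ker(H_1(M;R)\to H_1(M;Q))$. If $R$ is a commutative domain with quotient field $Q$, this is the torsion submodule. Given $a,b\in TH_1(M;R)$, choose a cycle $\xi$ representing $a$, a chain $u\in C_2(M;Q)$ with $\partial u=\xi$, and a cocycle $\beta$ dual to the image of $b$ in $H_1(M,\partial M;R)$. Extending $\beta$ linearly over $Q$, we define
\begin{equation}\label{eq:Bl}
\Bl(a,b)=\beta(u)\in Q/R .
\end{equation}
Over $Q$ we can write $\beta=\gamma\circ\partial$, so $\beta(u)=\gamma(\xi)$ does not depend on $u$. Changing $\xi$ by a boundary or $\beta$ by a coboundary changes it by an element of $R$. The class of $\gamma$ modulo $R$ is a preimage of $[\beta]$ under the Bockstein map, so \eqref{eq:Bl} is the definition of \cite{CFT,Con}, with general coefficients. Once the class $[\beta]$ is known, \eqref{eq:Bl} can be evaluated in any complex which is chain homotopy equivalent to $C_*(\wt M)$.

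\section{C-complexes with a base disk}\label{sec:based}

In this section we define the matrices $P$ and $J$ (Subsection \ref{sub:PJ}) and construct the chains in $\wt X$ which correspond to the rows and columns of $P$ (Subsection \ref{sub:chains}).

\subsection{The matrices $P$ and $J$}\label{sub:PJ}
A \emph{base disk} for $S$ is an oriented disk $D$ such that $\wh S=S\cup D$ is a C-complex in which $D$ meets each $S_k$ in exactly one clasp $s_k$. To find one, take a small disk in the connected set $Y$ and push $\mu$ thin fingers from its boundary until they clasp the surfaces. We give $D$ the color $\mu+1$ and choose boxes and bicollars for $\wh S$. Thus in the box of $s_k$ we have $S_k=\{x=0,z\le1\}$ and $D=\{y=0,z\ge-1\}$. \emph{Paths are always pushed off $D$ in the positive direction.} Push-offs then lie in $\wh Y=S^3\sm\wh S$. Note that $\partial D$ is not removed from $X$.

Fix a point $o'$ in the interior of $D^b$. Let $\gamma_k$ be an admissible path which runs in $D^b$ from $o'$ to the box of $s_k$, and then down its axis to the point $v_k=(0,0,-2)\in S_k$. We choose loops $\wh e$ in $\wh S$, indexed by a set $E$ with elements of two types.
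\begin{enumerate}
\item For each $i$, we take loops $\wh e$ in $S_i^b\sm L$ representing a basis of $H_1(S_i)$. For these we set $I(e)=\{i\}$.
\item For each clasp $e$ of $S$ between $S_i$ and $S_j$, with $i<j$, we take an admissible path $\alpha_e$ from $v_i$ to $v_j$ which passes once through the box of $e$ and through no other box. We set $\wh e=\gamma_i\alpha_e\gamma_j^{-1}$ and $I(e)=\{i,j\}$.
\end{enumerate}
The clasps $s_k$ form a spanning tree of the graph of surfaces and clasps of $\wh S$. Hence the $\wh e$ form a basis of $H_1(\wh S)$. For $\eps\in\{\pm1\}^\mu$, let $\wh A^\eps=(\lk(\wh e^{\,\eps},\wh f))_{e,f\in E}$ be the resulting generalized Seifert matrix of $\wh S$. Its row $e$ depends only on the restriction of $\eps$ to $I(e)$. We can therefore define $E\times E$ matrices $\cA$ and $\Pi$ over $\Z[G]$ by
\[ \cA_{ef}=\sum_{\eps\in\{\pm1\}^{I(e)}}c_\eps\,\wh A^\eps_{ef},\qquad \Pi=\diag(p_{I(e)}).\]
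We also define $E\times\mu$ matrices $B$ and $K$. If $I(e)=\{i,j\}$ with $i<j$, then
\[ B_{ei}=-1,\quad B_{ej}=1,\qquad K_{ei}=t_j-1,\quad K_{ej}=1-t_i ,\]
and all other entries vanish. Finally, we consider the square matrices of size $r=|E|+\mu$
\begin{equation}\label{eq:PJ}
P=\begin{pmatrix}\cA&K\\ B^T&0\end{pmatrix},\qquad
J=\begin{pmatrix}-\Pi&0\\0&\diag(t_1^{-1}-1,\dots,t_\mu^{-1}-1)\end{pmatrix}.
\end{equation}

\subsection{Chains in the cover}\label{sub:chains}
Let $N$ be the union of the boxes and bicollars of $\wh S$. It deformation retracts to $\wh S$. By Alexander duality there are $1$-cycles $y_e$ in $S^3\sm N$ with $\lk(y_e,\wh f)=\delta_{ef}$. They form a basis of $H_1(\wh Y)$, and every $1$-cycle $c$ in $\wh Y$ satisfies
\begin{equation}\label{eq:expand}
[c]=\sum_f\lk(c,\wh f)\,[y_f]\quad\text{in }H_1(\wh Y).
\end{equation}
Let $n_k$ be the path $\{v_k\}\times[-1,1]$ in the bicollar. Then $m_k=\gamma_k^-\,n_k\,(\gamma_k^+)^{-1}$ is a loop in $N\sm(L\cup D)$, based at the push-off $o$ of $o'$, and it crosses $S$ only at $v_k$. In $\wt X$ we have
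\begin{equation}\label{eq:m}
m_k=\gamma_k^-+n_k-t_k\gamma_k^+,\qquad \partial m_k=(t_k-1)o .
\end{equation}

\begin{lemma}\label{lem:Phi}
For each $e\in E$ there is a $2$-chain $\Phi_e$ in $\wt X$, lying over $N\sm(L\cup D)$, with
\[ \partial\Phi_e=\sum_{\eps\in\{\pm1\}^{I(e)}}c_\eps\,\wh e^{\,\eps}+\sum_kK_{ek}\,m_k .\]
If $e$ is of type \textup{(1)}, then $\Phi_e$ is a lift of the annulus $\wh e\times[-1,1]$. If $e$ is of type \textup{(2)}, then $\Phi_e$ is a lift of a singular disk which meets the clasp $e$ once, transversely, and meets no other clasp.
\end{lemma}

\begin{proof}
In type (1), a suitably oriented lift of the annulus has boundary $t_i\wh e^{\,+}-\wh e^{\,-}$, as required.

Let $e$ be a clasp between $S_i$ and $S_j$, with $i<j$. In its box, consider the tetrahedron with vertices $(\pm1,0,-2)$ and $(0,\pm1,2)$. Its edges are the four push-offs of the axis, a bottom edge normal to $S_i$, and a top edge normal to $S_j$. The plane $z=0$ meets the tetrahedron in a square, and cuts each face into a triangle and a trapezoid. Attaching the four trapezoids to the sides of the square gives a singular disk. On the two lower trapezoids we have $z\le0$, and $y$ vanishes only where $z=-2$. On the two upper ones we have $z\ge0$, and $x$ vanishes only where $z=2$. So the disk misses $L$ and meets the clasp only at the center of the square.

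The boundary of this disk runs twice along the bottom edge and twice along the top edge. Let $\alpha'\subset S_i^b$ and $\alpha''\subset S_j^b$ be the parts of $\alpha=\alpha_e$ outside the box. We attach a copy of $\alpha'\times[-1,1]$ to each occurrence of the bottom edge, and a copy of $\alpha''\times[-1,1]$ to each occurrence of the top edge. The result is a singular disk in $N\sm(L\cup D)$ with boundary
\[ n_i\ \alpha^{+-}\ n_j\ (\alpha^{++})^{-1}\ n_i^{-1}\ \alpha^{-+}\ n_j^{-1}\ (\alpha^{--})^{-1},\]
where the superscripts are $\eps_i,\eps_j$. The lift of this loop is
\[ n_i+t_i\alpha^{+-}+t_in_j-t_it_j\alpha^{++}-t_jn_i+t_j\alpha^{-+}-n_j-\alpha^{--}.\]
Let $\Phi_e$ be the lifted disk with the opposite orientation, so that
\[ \partial\Phi_e=\sum_\eps c_\eps\alpha^\eps+(t_j-1)n_i-(t_i-1)n_j .\]
Since $\wh e^{\,\eps}=\gamma_i^{\eps_i}+\alpha^\eps-\gamma_j^{\eps_j}$, we have
\[ \sum_\eps c_\eps\wh e^{\,\eps}=\sum_\eps c_\eps\alpha^\eps+(t_j-1)(t_i\gamma_i^+-\gamma_i^-)-(t_i-1)(t_j\gamma_j^+-\gamma_j^-).\]
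By \eqref{eq:m} we have $t_k\gamma_k^+-\gamma_k^-=n_k-m_k$, and the formula follows.
\end{proof}

We need one more family of $2$-chains. Let $U$ be the polygonal arc in the $(x,z)$-plane with successive vertices $(-1,-\frac32)$, $(-1,\frac32)$, $(1,\frac32)$, $(1,-\frac32)$. In the box of $s_k$, consider the bent rectangle
\[ \Delta_k=\{(x,y,z)\mid (x,z)\in U,\ |y|\le1\},\]
oriented so that the positive normal of its top part points in the direction of increasing $z$. It lies in $Y$, and its boundary lies in $\wh Y$. The path $\gamma_k$ crosses it once, downwards, and the other $\gamma_l$ miss it. Therefore
\begin{equation}\label{eq:Delta}
\Delta_k\cdot\gamma_l=-\delta_{kl},\qquad \lk(\partial\Delta_k,\wh f)=B_{fk}.
\end{equation}

\section{The chain complex of the link exterior and its duality}\label{sec:complex}

This section proves the following precise version of Theorem \ref{thm:general-intro}. For $\xi\in R^r=R^E\oplus R^\mu$, we write $\xi_1,\dots,\xi_\mu$ for the last $\mu$ coordinates.

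\begin{theorem}\label{thm:general}
Let $S$ be a C-complex for $L$ with a base disk, and let $\Z[G]\to R\subset Q$ be as in Subsection \ref{sub:Bl}. There are isomorphisms
\begin{align*}
H_1(X_L;R)&\cong\Big\{\xi\in R^r\ \Big|\ \sum_k\xi_k(t_k-1)=0\Big\}\Big/R^rP,\\
H_1(X_L,\partial X_L;R)&\cong\Big\{\zeta\in R^r\ \Big|\ \sum_k\zeta_k=0\Big\}\Big/R^rP^*,
\end{align*}
under which the natural map between these modules is $\xi\mapsto\xi J^*$. The class of $\xi$ lies in $TH_1(X_L;R)$ if and only if $\xi=uP$ for some $u\in Q^r$. In this case, for every $[\eta]\in TH_1(X_L;R)$,
\[ \Bl([\xi],[\eta])=uJ\eta^*\in Q/R .\]
\end{theorem}

\subsection{A finite model for the chain complex}
Consider the complex
\[ \cC\colon\quad \Z[G]\xrightarrow{\ \partial_3\ }\Z[G]^r\xrightarrow{\ P\ }\Z[G]^r\xrightarrow{\ \partial_1\ }\Z[G]\]
in degrees $3,2,1,0$. We denote the basis of $\cC_2$ by $\phi_e,d_k$, that of $\cC_1$ by $y_e,m_k$, and that of $\cC_0$ by $o$. The outer maps are $\partial_3(1)=\sum_kd_k$ and $\partial_1(\xi)=\sum_k\xi_k(t_k-1)$. This is a complex because the rows of $B$ sum to zero, and because $t_i$ and $t_j$ commute when $I(e)=\{i,j\}$.

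Let $\cC'$ be the subcomplex obtained by omitting $\cC_3$ and $d_\mu$. The quotient $\cC/\cC'$ is contractible, so the inclusion is a chain homotopy equivalence.

By \eqref{eq:expand} and \eqref{eq:Delta}, there are $2$-chains $w_e^\eps$ and $w_k$ in $\wh Y$ with
\[ \partial w_e^\eps=\wh e^{\,\eps}-\sum_f\wh A^\eps_{ef}\,y_f,\qquad \partial w_k=\partial\Delta_k-\sum_fB_{fk}\,y_f .\]
Define $\Psi\colon\cC'\to C_*(\wt X)$ by sending $o$, $y_e$ and $m_k$ to the chains with the same names, and by
\[ \Psi(\phi_e)=\Phi_e-\sum_{\eps\in\{\pm1\}^{I(e)}}c_\eps w_e^\eps,\qquad \Psi(d_k)=\Delta_k-w_k .\]
By Lemma \ref{lem:Phi} and \eqref{eq:m}, this is a chain map.

\begin{proposition}\label{prop:equiv}
The map $\Psi$ is a chain homotopy equivalence over $\Z[G]$.
\end{proposition}

\begin{proof}
Both complexes are free and bounded below, so it suffices to show that $\Psi$ induces an isomorphism on homology. Let $X_1$ be the complement in $X$ of the clasps of $S$. We filter $X$ by the open sets $\wh Y\subset Y\subset X_1\subset X$. We filter $\cC'$ by adding its generators in four steps:
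\begin{enumerate}
\item[(a)] $o$ and the $y_e$;
\item[(b)] $d_1,\dots,d_{\mu-1}$;
\item[(c)] the $m_k$ and the $\phi_e$ of type (1);
\item[(d)] the $\phi_e$ of type (2).
\end{enumerate}
The map $\Psi$ respects the filtrations, and the successive quotients of $\cC'$ have zero differential. By the five lemma, it is enough to check that the generators of each step map to a basis of the corresponding relative homology with $\Z[G]$-coefficients. The chains $w_e^\eps$ and $w_k$ lie in $\wh Y$, so they can be ignored in this check.

(a) The cover is trivial over $Y$, so in the first two steps we may use integer coefficients. Since $\wh S$ is homotopy equivalent to a connected graph, Alexander duality shows that $o$ and the $y_e$ form a basis of $H_*(\wh Y)$.

(b) Duality and excision give
\[ H_q(Y,\wh Y)\cong H^{3-q}(\wh S,S)\cong H^{3-q}(D,s_1\cup\dots\cup s_\mu).\]
This vanishes for $q\ne2$, and intersection numbers identify $H_2(Y,\wh Y)$ with the dual of $H_1(\wh S,S)$. The chains $\gamma_\mu-\gamma_l$ with $l<\mu$ form a basis of the latter group. By \eqref{eq:Delta}, the dual basis is $\Delta_1,\dots,\Delta_{\mu-1}$.

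(c) The set $X_1\sm Y$ is the disjoint union of the surfaces $S_i\cap X_1$, which are two-sided and closed as subsets of $X_1$. The cover is trivial over them, because their loops can be pushed into $Y$. Each clasp on $S_i$ has exactly one end on $\partial S_i$, so $S_i\cap X_1\to S_i$ is a homotopy equivalence. The Thom isomorphism thus gives
\[ H_q(X_1,Y;\Z[G])\cong\bigoplus_i\Z[G]\otimes H_{q-1}(S_i).\]
Up to sign, it sends $m_k$ to the class of the point $v_k$ and the annulus $\Phi_e$ to $[\wh e]$. These classes form a basis.

(d) The set $X\sm X_1$ consists of one properly embedded open arc for each clasp of $S$. By the Thom isomorphism, $H_*(X,X_1;\Z[G])$ is concentrated in degree $2$, and is free on one small transverse disk per clasp. By Lemma \ref{lem:Phi}, the $\Phi_e$ of type (2) represent such a basis.
\end{proof}

\subsection{The duality map}
We now compute Poincar\'e duality in this model. To do so we move the meridians into $D$, which almost all of our $2$-chains avoid.

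\begin{proposition}\label{prop:dual}
Let $\eta\in R^r$ be a cycle of $R\otimes\cC_1$. The pull-back under $\Psi$ of the Poincar\'e dual of $\Psi(\eta)$ is represented by the cocycle $c\mapsto cJ\eta^*$ on $R\otimes\cC'_2$.
\end{proposition}

\begin{proof}
We first replace $\Psi(\eta)$ by a homologous cycle which is disjoint from the $y_e$ and the $m_k$. We may take the $y_e$ piecewise linear. Let $y'_e\subset S^3\sm N$ be small perturbations of them, disjoint from all the $y_f$, and set $\Theta=(\lk(y_e,y'_f))_{e,f}$.

Let $m'_k\subset D\sm L$ be the loop based at $o'$ which follows $\gamma_k$ to the box of $s_k$, runs around the triangle with successive vertices $(0,0,2)$, $(-\frac12,0,0)$, $(\frac12,0,0)$, and returns along $\gamma_k$. For $s\in[0,1]$, the boundary of the triangle with vertices $(0,s,2)$ and $(\mp\frac{1+s}2,0,-2s)$ meets the plane $x=0$ only at the heights $2$ and $-2s$, so it misses $L$. Moving the rest of the loop through $D^b\times\{s\}$, we obtain a homotopy in $X$ from $m'_k$ to $m_k$. The track $\rho\subset Y$ of the base point is the same for all $k$. Hence in $\wt X$ the chain $m_k-m'_k$ differs from $(t_k-1)\rho$ by a boundary. Since $\sum_k\eta_k(t_k-1)=0$, the cycle $\Psi(\eta)$ is homologous to
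\[ \eta'=\sum_e\eta_ey'_e+\sum_k\eta_km'_k .\]
The boundaries of the chains $\Psi(\phi_e)$ and $\Psi(d_k)$ are combinations of the $y_f$ and the $m_l$, and these miss the support of $\eta'$. So the pull-back is represented by $c\mapsto\langle\Psi(c),\eta'\rangle$, and it remains to compute four kinds of intersection numbers.

The chains $\Phi_e$, $w_e^\eps$ and $w_k$ miss $D$, and hence all the $m'_l$. The rectangle $\Delta_k$ meets $m'_l$ only if $l=k$, and then twice. The first crossing is downwards and lifts to $Y_0$. The second is upwards, and it lifts to $t_kY_0$ because the loop has crossed $S_k$ positively in between. Thus
\[ \langle\Psi(\phi_e),m'_l\rangle=0,\qquad \langle\Psi(d_k),m'_l\rangle=\delta_{kl}(t_k^{-1}-1).\]
For a $2$-chain $w$ in $Y$ whose boundary misses $y'_f$, we have $\langle w,y'_f\rangle=\lk(\partial w,y'_f)$, since both are lifted to $Y_0$. Moreover $\Phi_e$ lies over $N$ and so misses $y'_f$. As $\wh e^{\,\eps}$ is homotopic to $\wh e$ in $N$, we also have $\lk(\wh e^{\,\eps},y'_f)=\delta_{ef}$. Using \eqref{eq:sum}, we obtain
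\begin{align*}
\langle\Psi(\phi_e),y'_f\rangle&=-\sum_\eps c_\eps\big(\delta_{ef}-(\wh A^\eps\Theta)_{ef}\big)=(-\Pi+\cA\Theta)_{ef},\\
\langle\Psi(d_k),y'_f\rangle&=(B^T\Theta)_{kf}.
\end{align*}
Altogether, $\langle\Psi(c),\eta'\rangle=cJ\eta^*+cP(\Theta\oplus0)\eta^*$. The second term is an $R$-linear function of $\partial c=cP$ which is defined on all of $R\otimes\cC_1$, so it is a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Proposition \ref{prop:equiv}, the complex $\cC$ computes the homology and cohomology of $X_L$ with coefficients in $R$ and in $Q$. This gives the descriptions of $H_1(X_L;R)$ and $TH_1(X_L;R)$.

Write the $2$-cochains of $\cC$ as $c\mapsto c\zeta^*$ with $\zeta\in R^r$. The cocycles are those with $\sum_k\zeta_k=0$, and the coboundaries are those with $\zeta\in R^rP^*$. Poincar\'e duality now gives the description of $H_1(X_L,\partial X_L;R)$.

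If $\eta$ is a cycle, then $\zeta=\eta J^*$ satisfies $\sum_k\zeta_k=\sum_k\eta_k(t_k-1)=0$, so it is a cocycle of $\cC$. Its restriction to $\cC'$ is the cocycle of Proposition \ref{prop:dual}. Hence it represents the dual of $[\eta]$. This identifies the natural map, and \eqref{eq:Bl} gives $\Bl([\xi],[\eta])=u\zeta^*=uJ\eta^*$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We now eliminate the base disk. In Subsections \ref{sub:lemmas} and \ref{sub:conclusion} we take $R=\Z[G]$, and we let $Q\supset R$ be a ring with involution in which all the $t_i-1$ are invertible. An example is the algebra of operators affiliated with the von Neumann algebra of $G$. Define $h$ by \eqref{eq:h}. Let $\cL\subset R^n$ be generated by the elements $p_Ix$, where $I$ is a clique and $x\in H_1(S_I)$.

\begin{theorem}\label{thm:raag}
For any C-complex with connected surfaces, we have $\cL h\subset R^n$ and $H_1(X_L;R)\cong R^n/\cL h$. Under this isomorphism, $TH_1(X_L;R)$ corresponds to $(R^n\cap Q^nh)/\cL h$, and $\Bl(vh,wh)=-vhw^*\in Q/R$.
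\end{theorem}

If $S$ is totally connected, then $G=\Z^\mu$ and every subset is a clique. So Theorem \ref{thm:main} is a special case.

\subsection{Preliminary lemmas}\label{sub:lemmas}
The matrix $B$ is the incidence matrix of a graph with vertices $1,\dots,\mu$ and edge set $E$, in which the elements of type (1) are loops. This graph is a homotopy model of $S$. Under $H_1(S)\to H_1(\wh S)=\Z^E$, the group $H_1(S)$ is identified with $\{x\mid xB=0\}$, since this is the condition for the paths $\gamma_k$ to cancel. Likewise $H_1(S_I)$ consists of those $x$ in this kernel which are supported on the edges with $I(e)\subset I$.

Let $\iota$ be the $n\times E$ integer matrix of this inclusion, so that $A^\eps=\iota\wh A^\eps\iota^T$. Computing the homology and cohomology of the graph with coefficients in any ring $R'$ gives exact sequences
\begin{equation}\label{eq:graph}
0\to (R')^n\xrightarrow{\ \iota\ }(R')^E\xrightarrow{\ B\ }(R')^\mu,\qquad (R')^\mu\xrightarrow{\ B^T}(R')^E\xrightarrow{\ \iota^T}(R')^n\to0 .
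\end{equation}

\begin{lemma}\label{lem:h}
The matrix $h$ does not depend on the order of the factors in \eqref{eq:h}, it is hermitian, and $h=\iota\,\Pi^{-1}\cA\,\iota^T$.
\end{lemma}

\begin{proof}
Fix an order of the colors, and define $\wh h$ as in \eqref{eq:h} with $\wh A^\eps$ in place of $A^\eps$. Then $h=\iota\wh h\iota^T$. Row $e$ of $\wh A^\eps$ does not depend on $\eps_k$ for $k\notin I(e)$. Since $(1-t_k^{-1})^{-1}+(1-t_k)^{-1}=1$, summing over these signs removes the corresponding factors from row $e$ of $\wh h$. The remaining factors commute, and their product is $p_{I(e)}^{-1}c_\eps$, because
\[ (1-t_i^{-\eps_i})^{-1}=(t_i-1)^{-1}\eps_i\,t_i^{(1+\eps_i)/2}.\]
So $\wh h=\Pi^{-1}\cA$, whatever the order. As $(A^\eps)^T=A^{-\eps}$, the matrix $h^*$ is given by \eqref{eq:h} with the order reversed. Hence $h^*=h$.
\end{proof}

\begin{lemma}\label{lem:K}
The matrix $K$ has the following properties.
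\begin{enumerate}
\item A vector $z\in Q^E$ satisfies $zK=0$ if and only if $z\Pi=v\iota$ for some $v\in Q^n$. In this case $z\cA\iota^T=vh$.
\item As $z$ runs through the vectors in $R^E$ with $zK=0$, the vector $v$ runs through $\cL$.
\item We have $R^EK=\{a\in R^\mu\mid\sum_ka_k(t_k-1)=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definitions give
\begin{equation}\label{eq:KB}
K\diag(t_1-1,\dots,t_\mu-1)=-\Pi B .
\end{equation}
So $zK=0$ if and only if $z\Pi B=0$, and (1) follows from \eqref{eq:graph} and Lemma \ref{lem:h}.

For the other statements we use the Salvetti complex, that is, the union of the coordinate tori $(S^1)^I\subset(S^1)^\mu$ over all cliques $I$. It is a $K(G,1)$, see \cite{Ch}. Hence the cellular chain complex of its universal cover is exact in positive degrees. (For $G=\Z^\mu$ this is the Koszul complex of the $t_i-1$.) This complex is free on cells $\sigma_I$, and for $i<j<k$,
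\begin{gather*}
\partial\sigma_i=t_i-1,\qquad\partial\sigma_{ij}=(t_i-1)\sigma_j-(t_j-1)\sigma_i,\\
\partial\sigma_{ijk}=(t_i-1)\sigma_{jk}-(t_j-1)\sigma_{ik}+(t_k-1)\sigma_{ij}.
\end{gather*}
Row $e$ of $K$ is zero in type (1), and it is $-\partial\sigma_{I(e)}$ in type (2). Exactness in degree $1$ gives (3).

Choose one clasp $e_{ij}$ for each clique $\{i,j\}$, and regard $E$ as the basis of $R^E$. By exactness in degree $2$, the kernel of $K$ on $R^E$ is generated by the elements of type (1), the differences $e-e_{ij}$ with $I(e)=\{i,j\}$, and the elements
\[ (t_i-1)e_{jk}-(t_j-1)e_{ik}+(t_k-1)e_{ij}\]
for the cliques $\{i<j<k\}$. Multiplication by $\Pi$ sends these generators to
\[ p_{\{i\}}\,e,\qquad p_{\{i,j\}}(e-e_{ij}),\qquad p_{\{i,j,k\}}(e_{jk}-e_{ik}+e_{ij}),\]
all of which lie in $\cL\iota$. Conversely, let $I$ be a clique and $x\in H_1(S_I)$. Then $x\iota$ is supported on the edges with $I(e)\subset I$, so $p_Ix\iota=z\Pi$ with $z_e=(x\iota)_e\,p_{I\sm I(e)}\in R$. By (1) we have $zK=0$. This proves (2). It also shows that the cliques with at most three elements generate $\cL$.
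\end{proof}

\subsection{Conclusion of the proof}\label{sub:conclusion}
We prove Theorem \ref{thm:raag}. Parts (1) and (2) of Lemma \ref{lem:K} show that $\cL h\subset R^n$. We use the description of $H_1(X_L;R)$ in Theorem \ref{thm:general}. By Lemma \ref{lem:K}(3), every class has a representative of the form $(x,0)$ with $x\in R^E$.

Let $R'$ be either $R$ or $Q$. The equation $(x,0)=(z,s)P$ says that $zK=0$ and $x-z\cA=sB^T$. Given $z$ with entries in $R'$, by \eqref{eq:graph} the second condition has a solution $s$ over $R'$ if and only if $x\iota^T=z\cA\iota^T$. By Lemma \ref{lem:K}, it follows that
\[ (x,0)\in R^rP\iff x\iota^T\in\cL h,\qquad (x,0)\in Q^rP\iff x\iota^T\in Q^nh .\]
Since $\iota^T$ is surjective, $(x,0)\mapsto x\iota^T$ induces an isomorphism $H_1(X_L;R)\cong R^n/\cL h$, and it identifies $TH_1(X_L;R)$ as claimed. Geometrically, it sends a curve in $S^3\sm S$ to its linking numbers with the basis of $H_1(S)$.

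Now suppose that $x\iota^T=vh$ and $y\iota^T=wh$, with $x,y\in R^E$ and $v,w\in Q^n$. Put $z=v\iota\Pi^{-1}$. By the above, $(x,0)=(z,s)P$ for some $s\in Q^\mu$. Theorem \ref{thm:general} gives
\[ \Bl\big([x,0],[y,0]\big)=(z,s)\,J\,(y,0)^*=-z\Pi y^*=-v\,(y\iota^T)^*=-vhw^*,\]
where the last step uses $h^*=h$. This proves Theorem \ref{thm:raag}, and with it Theorem \ref{thm:main}.\qed

\subsection{Comparison with the known formulas}
Let $\mu=1$ and $A=A^-$. Then $h=(t-1)^{-1}(tA^T-A)$ and $\cL=(t-1)\Lambda^n$. For a knot, Theorem \ref{thm:main} gives the pairing $(a,b)\mapsto a(t-1)(A-tA^T)^{-1}b^*$ on $\Lambda^n/\Lambda^n(tA^T-A)$. This is the classical formula, with the same sign as in \cite[Theorem 1.1]{CFT}.

For any $\mu$, the module $\cL$ localizes to $\Lambda_S^n$. Multiplication by the unit $p$ sends $vh$ to $(\overline p^{\,-1}v)H$, and $(\overline p^{\,-1}v)H(\overline p^{\,-1}w)^*=vhw^*$. So the localization of Theorem \ref{thm:main} is the formula of Theorem \ref{thm:old}.

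\section{Applications}\label{sec:app}

In this section $Q$ is again the quotient field of $\Lambda$.

\subsection{What localization forgets}

\begin{proposition}
There are $2$-colored links $L$ and $L'$ with totally connected C-complexes which have identical generalized Seifert matrices, such that $H_1(X_L;\Lambda)$ and $H_1(X_{L'};\Lambda)$ are isomorphic torsion modules, but $\Bl(L)$ and $\Bl(L')$ are not isometric.
\end{proposition}

\begin{proof}
Take unknotted annuli $S_1$ and $S_2$ in disjoint balls, with framings $3$ and $-3$, and join them by a single clasp. Let $L$ be the boundary. Define $L'$ in the same way, with framings $-3$ and $3$. In the basis given by the two cores, we have $A^\eps=h=\diag(3,-3)$ for $L$, and $A^\eps=h=\diag(-3,3)$ for $L'$. These matrices agree once the basis for $L'$ is reordered.

In the original bases, $\cL=(t_1-1)\Lambda\oplus(t_2-1)\Lambda$ for both links. By Theorem \ref{thm:main}, both Alexander modules are $\Lambda/3(t_1-1)\oplus\Lambda/3(t_2-1)$, and
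\[ \Bl(L)(a,b)=\tfrac13\big(-a_1\overline{b_1}+a_2\overline{b_2}\big)=-\Bl(L')(a,b).\]
For either pairing, let $q(a)\in\Z/3$ be the value of $3\Bl(a,a)\in\Lambda/3\Lambda$ at $t_1=t_2=1$. If $3(t_1-1)a=0$, then $t_2-1$ divides $a_2$. So on the submodule annihilated by $3(t_1-1)$, the function $q$ takes the values $\{0,-1\}$ for $L$, and $\{0,1\}$ for $L'$. This set of values is an isometry invariant.
\end{proof}

The next example illustrates Theorem \ref{thm:general}. It shows that the pairing can be non-zero when the localized module vanishes, and even when $S$ is contractible.

\begin{example}
Let $L$ be the connected sum of two Hopf links, with three colors. It bounds three disks, with a clasp $e$ between $S_1$ and $S_2$ and a clasp $f$ between $S_2$ and $S_3$. The rows $d_1$ and $d_3$ of $P$ are $-y_e$ and $y_f$. By the exactness of the Koszul complex, $H_1(X_L;\Lambda)\cong\Lambda/(t_2-1)$, with generator $\eta=(t_3-1)m_1-(t_1-1)m_3$.

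Put $z=(t_3-1,t_1-1)\in\Lambda^E$ and $(a,b)=z\cA$. Then $u=(t_2-1)^{-1}(z,a,0,-b)$ satisfies $uP=\eta$, so
\[ \Bl(L)(\eta,\eta)=uJ\eta^*=(t_2-1)^{-1}(a+b)(t_1^{-1}-1)(t_3^{-1}-1).\]
Here $a+b=\sum_{\eps\in\{\pm1\}^3}c_\eps\lk(\alpha^\eps,\alpha)$, where $\alpha$ is a simple loop through $D,S_1,S_2,S_3$ representing $\wh e+\wh f$. We only need this sum at $t_2=1$.

The loop $\alpha$ cuts $S_2$ into two pieces. Orient $L_3$ so that the positive sides of $S_1$ and $S_3$ face different pieces. The difference $\alpha^{(\eps_1,+,\eps_3)}-\alpha^{(\eps_1,-,\eps_3)}$ bounds a band. This band meets $\wh S$ in an arc of $S_2$ running from the $\eps_1$-side of $e$ to the $\eps_3$-side of $f$. Its intersection number with $\alpha$ is therefore $0$ if $\eps_1\ne\eps_3$, and it takes opposite values $\pm1$ in the two other cases. Hence $a+b\equiv\pm(t_1t_3-1)$ modulo $t_2-1$, and
\[ \Bl(L)(\eta,\eta)=\pm\frac{(t_1t_3-1)(t_1^{-1}-1)(t_3^{-1}-1)}{t_2-1}\ne0\quad\text{in }Q/\Lambda .\]
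\end{example}

\subsection{Proof of Theorem \ref{thm:witt}}
A linking form is a hermitian $Q/\Lambda$-valued pairing on a finitely generated torsion $\Lambda$-module. A non-degenerate linking form is \emph{metabolic}, and so represents zero in the Witt group, if some submodule equals its own orthogonal complement. The pairing $\Bl_M$ on $T=TH_1(M;\Lambda)$ is hermitian \cite{Po}. By Theorem \ref{thm:main}, $b_h$ is the quotient of $\Bl(L)$ by its radical, and similarly for $L'$.

Equip $T_0=TH_1(X_L;\Lambda)\oplus TH_1(X_{L'};\Lambda)$ with $b_0=\Bl(L)\oplus-\Bl(L')$. The inclusions induce a map $j\colon T_0\to T$. It preserves the pairings, because the chains which compute \eqref{eq:Bl} can be chosen in the interiors of the two exteriors. Let $V=j(T_0)$.

\begin{lemma}\label{lem:iso}
The pairing $\Bl_M$ vanishes on $V^\perp\times V^\perp$.
\end{lemma}

\begin{proof}
Let $x,y\in V^\perp$, and let $q\in Q$ represent $\Bl_M(x,y)$. The tori $\partial X_L$ are acyclic over $\Lambda_S$, because each contains a meridian, which maps to some $t_i$ \cite[Lemma 2.2]{CFT}. By the Mayer--Vietoris sequence,
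\begin{equation}\label{eq:MV}
H_1(X_L;\Lambda_S)\oplus H_1(X_{L'};\Lambda_S)\cong H_1(M;\Lambda_S).
\end{equation}
Hence $p^kx\in V$ for some $k$, and so $p^kq\in\Lambda$. It remains to show that no $t_i-1$ divides the denominator of $q$.

Let $R$ be the localization of $\Lambda$ at the prime ideal $(t_i-1)$. It is a principal ideal domain which is stable under the involution. By the universal coefficient theorem, \eqref{eq:Bl} identifies the torsion submodule of $H^2(X_L;R)$ with $\Hom_R(TH_1(X_L;R),Q/R)$. The Poincar\'e dual of $y$ restricts to a torsion class in $H^2(X_L;R)$, and this class vanishes because $y\in V^\perp$.

Restriction to $X_L$ is Poincar\'e dual to the map $H_1(M;R)\to H_1(M,X_{L'};R)$. Therefore $y$ is the image of a class in $H_1(X_{L'};R)$. This class is torsion, since $H_1(X_{L'};Q)\to H_1(M;Q)$ is injective by \eqref{eq:MV}. So $sy\in V$ for some $s\in\Lambda$ which is not divisible by $t_i-1$. It follows that $q\overline s\in\Lambda$, and $\overline s$ is not divisible by $t_i-1$ either. Since this holds for every $i$, we get $q\in\Lambda$.
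\end{proof}

Consider $T\oplus T_0$ with the pairing $\Bl_M\oplus-b_0$, and the graph $\Gamma=\{(ja,a)\mid a\in T_0\}$. An element $(x,a)$ is orthogonal to $\Gamma$ if and only if $x-ja\in V^\perp$. Thus
\[ W:=\Gamma^\perp=\Gamma+(V^\perp\oplus0).\]
The pairing vanishes on $W\times W$ by Lemma \ref{lem:iso}, so $W\subset W^\perp$. Since $\Gamma\subset W$, we also have $W^\perp\subset\Gamma^\perp=W$. Hence $W=W^\perp$. In particular $W$ contains the radical, and its image in the quotient by the radical equals its own orthogonal complement.

This shows that $\Bl(L,L',\varphi)-[b_h]+[b_{h'}]=0$. The independence of $\varphi$ follows at once. If $L$ and $L'$ are concordant $\mu$-component links, then $\Bl(L,L',\varphi)=0$ for some $\varphi$ by \cite[Theorem 1.3(1)]{CCS}, and so $[b_h]=[b_{h'}]$.\qed

\end{document}
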